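# A short proof that epsilon multiplicity can be transcendental

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Landsittel and Pham proved that some homogeneous ideal in a five-dimensional normal standard graded domain has transcendental epsilon multiplicity. We give a short, explicit proof that works in every dimension $d\ge 4$. The ring is a complete intersection of two Fermat cubics, and the epsilon multiplicity is $\frac{4096}{3}(128\log 2-75)$.

## 1. Introduction

Let $S$ be a standard graded $\mathbb C$-algebra of dimension $d$, let $\mathfrak m=S_+$, and write $I^{\rm sat}=I:\mathfrak m^\infty$. The epsilon multiplicity of a homogeneous ideal $J$, introduced by Ulrich and Validashti [UV], is
$$
\varepsilon(J)=\varepsilon(JS_{\mathfrak m})=\limsup_{n\to\infty}\frac{d!}{n^d}\,\dim_{\mathbb C}\bigl((J^n)^{\rm sat}/J^n\bigr).
$$

**Previous results.** Cutkosky, Hà, Srinivasan and Theodorescu [CHST] showed that $\varepsilon(J)$ can be irrational. Das, Landsittel and Pham [DLP, Theorem A] showed that it can be transcendental, with $S$ a normal standard graded domain of dimension five. To my knowledge, theirs is the only previous proof.

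They first express $\varepsilon(J)$ as an integral of divisor volumes, using regularity and a uniform asymptotic estimate for sections. They then compute these volumes on a $\mathbb P^2$-bundle over an abelian surface, which leads to an integral over the intersection of a triangle with a moving disk. Finally, they show that the arctangent terms cancel and that a combination of four logarithms is nonzero, and they apply Baker's theorem.

**The result.** Let $E\subset\mathbb P^2$ be the Fermat cubic, and let $\Delta\subset E\times E$ be the diagonal. The bihomogeneous coordinate ring of $E\times E$ is
$$
S=\mathbb C[x_0,x_1,x_2,y_0,y_1,y_2]/(x_0^3+x_1^3+x_2^3,\ y_0^3+y_1^3+y_2^3).
$$
It is standard graded by total degree.

**Theorem.** *The ring $S$ is a normal domain of dimension four. Let $J\subset S$ be the ideal spanned by the forms of bidegree $(a,b)$, with $a,b\ge 8$ and $a+b\ge24$, that vanish to order at least $16$ along $\Delta$. Then*
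$$
\varepsilon(J)=\frac{4096}{3}\,(128\log2-75),
$$
*which is transcendental. For every $e\geq 1$, the ideal $(J,t_1,\dots,t_e)$ of the normal standard graded domain $S[t_1,\dots,t_e]$ has the same epsilon multiplicity.*

The case $e=1$ is the theorem of [DLP].

**What is new.** The example and its value are explicit, and the dimension drops from five to four. The proof uses no projective bundle, no theory of volumes and no linear forms in logarithms. The bigrading of $S$ makes the length a sum of Riemann–Roch numbers over the lattice points between a line and a hyperbola. The only irrational term in the limit is a rational multiple of $\int_1^4du/u$.

**Borrowed ideas.** The use of the quadratic effective cone of $E\times E$ to produce irrational invariants goes back to Cutkosky [C]. Küronya, Lozovanu and Maclean [KLM], and later Bornträger and Nickel [BN], obtained transcendental volumes by integrating over slices of this cone. Cutting off a divisorial ideal below a fixed degree, so that the length becomes a count of sections, follows [DLP]; see also [CHST]. Lemma 2 uses Castelnuovo's base-point-free pencil trick.

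Apart from basic algebraic geometry, we use two classical theorems.

* **Riemann–Roch and vanishing** [M, §16]. A divisor $D$ on an abelian surface has $\chi(D)=D^2/2$. If $D^2\ne0$, exactly one of the groups $H^i(D)$ is nonzero.
* **Hermite–Lindemann** [B, Chapter 1]. The number $\log 2$ is transcendental.

## 2. Setup

The ring $R=\mathbb C[x_0,x_1,x_2]/(x_0^3+x_1^3+x_2^3)$ is a two-dimensional hypersurface domain with an isolated singularity, so it is normal. A product of normal complex varieties is a normal variety. Hence $S=R\otimes_{\mathbb C}R$ is a normal domain of dimension four.

Choose a flex $o$ as the origin of $E$, and put $Y=E\times E$. Let $A$ and $B$ be the pullbacks of a line section of $E$ under the first and second projections. Then
$$
A^2=B^2=\Delta^2=0,\qquad A\cdot B=9,\qquad A\cdot\Delta=B\cdot\Delta=3. \tag{1}
$$
Since $A$ is nef, a divisor $D$ with $D\cdot A>0$ has $h^2(D)=h^0(-D)=0$. Riemann–Roch and vanishing therefore give
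$$
h^0(D)=\max(D^2/2,\,0)\qquad\text{if } D\cdot A>0\text{ and }D^2\neq0. \tag{2}
$$

As $E$ is a plane curve, $R_a=H^0(E,\mathcal O_E(a))$. By the Künneth formula, the part of $S$ of bidegree $(a,b)$ is $S_{a,b}=H^0(Y,aA+bB)$. Let
$$
V_n(a,b)=H^0(Y,\,aA+bB-2n\Delta)\subseteq S_{a,b}
$$
be the space of forms vanishing to order at least $2n$ along $\Delta$. For $n\ge1$ define
$$
K_n=\bigoplus_{a,b\ge n}V_n(a,b),\qquad\quad
I_n=\bigoplus_{\substack{a,b\ge n\\ a+b\ge3n}}V_n(a,b).
$$
Bidegrees and vanishing orders add under multiplication. Thus $K_n$ and $I_n$ are ideals, and $I_mI_n\subseteq I_{m+n}$. The ideal in the theorem is $J=I_8$.

## 3. Three lemmas

**Lemma 1.** $I_n^{\rm sat}=K_n$.

*Proof.* We have $\mathfrak m^nK_n\subseteq I_n$, so $K_n\subseteq I_n^{\rm sat}$.

For the converse, note that $I_n^{\rm sat}$ is bihomogeneous. Let $g$ be a nonzero element of it of bidegree $(a,b)$. For large $r$, the nonzero forms $x_0^rg$ and $y_0^rg$ lie in $I_n$. The first gives $b\ge n$, and the second gives $a\ge n$. Since $x_0$ does not vanish identically on $\Delta$, the form $g$ vanishes to order at least $2n$ along $\Delta$. Hence $g\in K_n$. $\square$

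**Lemma 2.** $J^r=I_{8r}$ *for all $r\ge1$.*

*Proof.* It suffices to show that
$$
I_n\subseteq I_2I_{n-2}\qquad\text{for } n\ge9. \tag{3}
$$
Indeed, (3) gives $I_{8r+8}\subseteq I_2^4I_{8r}\subseteq I_8I_{8r}\subseteq I_{8r+8}$ for $r\geq1$, and the lemma follows by induction.

*Two auxiliary curves.* Let $G=\{(-2Q,Q):Q\in E\}$ and $G'=\{(P,-2P):P\in E\}$. For fixed $Q=(y_0:y_1:y_2)\in E$, the form $\sum x_iy_i^2$ defines the tangent line at $Q$. This line cuts out the divisor $2[Q]+[-2Q]$ on $E$. So the divisor of $\sum x_iy_i^2$ on $Y$ is $2\Delta+G$. By this and symmetry,
$$
G\sim A+2B-2\Delta,\qquad G'\sim 2A+B-2\Delta. \tag{4}
$$
From (1) we get
$$
G^2=G'^2=0,\qquad G\cdot G'=9,\qquad G\cdot A=G'\cdot B=12,\qquad G\cdot B=G'\cdot A=3.
$$

The automorphism $(P,Q)\mapsto(P+2Q,Q)$ of $Y$ carries $G$ to $\{o\}\times E$. Hence $h^0(mG)=m$ for $m\ge1$, and $\mathcal O_Y(2G)$ has two sections $s,s'$ with no common zero. By (4), we may regard $s$ and $s'$ as elements of $V_2(2,4)\subset I_2$.

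*Proof of (3).* Let $n\ge9$, $a,b\ge n$ and $a+b\ge3n$, and put $D=aA+bB-2n\Delta$. Since $(a-n)+(b-n)\ge n$, we can write $n=p+q$ with integers $0\le p\le b-n$ and $0\le q\le a-n$. Exchanging the two factors of $Y$ preserves every $I_m$, so we may assume $p\ge q$. Then $p\ge5$. By (4),
$$
D\sim M+pG,\qquad\text{where}\quad M=qG'+(a-n-q)A+(b-n-p)B,
$$
and the three coefficients of $M$ are nonnegative.

The function $h(m)=h^0(M+mG)$ is affine in $m$ for $m\ge1$. If $M=0$, this holds because $h(m)=m$. Otherwise $M^2\ge0$, $M\cdot G>0$ and $(M+mG)\cdot A>0$, so (2) gives $h(m)=M^2/2+m\,M\cdot G$.

Since $s$ and $s'$ have no common zero, their Koszul complex gives an exact sequence
$$
0\longrightarrow H^0(D-4G)\longrightarrow H^0(D-2G)^{\oplus2}\xrightarrow{\ (s,\,s')\ }H^0(D).
$$
The image of the last map has dimension $2h(p-2)-h(p-4)=h(p)=h^0(D)$, so that map is onto. In other words,
$$
V_n(a,b)=s\,V_{n-2}(a-2,b-4)+s'\,V_{n-2}(a-2,b-4).
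$$
Finally, $V_{n-2}(a-2,b-4)\subseteq I_{n-2}$, because
$$
a-2\ge n-2,\qquad b-4\ge n+p-4\ge n-2,\qquad a+b-6\ge3(n-2).
$$
This proves (3). $\square$

**Lemma 3.** $\displaystyle\lim_{n\to\infty}\frac{\dim_{\mathbb C}K_n/I_n}{n^4}=\frac{128\log2-75}{72}$.

*Proof.* By definition,
$$
\dim_{\mathbb C} K_n/I_n=\sum_{\substack{a,b\ge n\\ a+b<3n}}h^0(aA+bB-2n\Delta).
$$
For each divisor $D=aA+bB-2n\Delta$ in this sum, (1) gives
$$
D\cdot A=9b-6n>0,\qquad D^2/2=(3a-2n)(3b-2n)-4n^2 .
$$
For each $a$ there is at most one $b$ with $D^2=0$. So there are at most $n$ such terms, and each is at most $\dim S_{a,b}=9ab\le 36n^2$. Applying (2) to all the other terms, we obtain
$$
\dim_{\mathbb C} K_n/I_n=\sum_{\substack{a,b\ge n\\ a+b<3n}}\max\bigl((3a-2n)(3b-2n)-4n^2,\ 0\bigr)+O(n^3).
$$

Put $u=3a/n-2$ and $v=3b/n-2$. After division by $n^4$, the sum is a Riemann sum of mesh $3/n$, and it converges to
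$$
\frac19\iint_{u,v\ge1,\ u+v\le5}\max(uv-4,\,0)\,du\,dv .
$$
For $1\le u\le4$ we have $1\le 4/u\le5-u$. The limit therefore equals
$$
\begin{aligned}
\frac19\int_1^4\!\!\int_{4/u}^{5-u}(uv-4)\,dv\,du
&=\frac1{18}\int_1^4\frac{(u^2-5u+4)^2}{u}\,du\\
&=\frac1{18}\int_1^4\Bigl(u^3-10u^2+33u-40+\frac{16}u\Bigr)du\\
&=\frac1{18}\Bigl(32\log2-\frac{75}4\Bigr).\qquad\square
\end{aligned}
$$

## 4. Proof of the theorem

By Lemmas 1 and 2, $(J^r)^{\rm sat}/J^r=K_{8r}/I_{8r}$. Let $\ell_r$ be the dimension of this space. Lemma 3 gives
$$
\varepsilon(J)=\lim_{r\to\infty}\frac{4!\,\ell_r}{r^4}=4!\cdot8^4\cdot\frac{128\log2-75}{72}=\frac{4096}3\,(128\log2-75).
$$
This number is transcendental because $\log2$ is.

Now adjoin a variable $t$ of degree one. The ring $S[t]$ is a normal standard graded domain of dimension five. As an $S$-module,
$$
S[t]/(J,t)^n=\bigoplus_{r=1}^{n}(S/J^r)\,t^{\,n-r}.
$$
Since $t$ acts nilpotently on this quotient, its $(\mathfrak m,t)$-torsion equals its $\mathfrak m$-torsion, which has dimension $\ell_1+\dots+\ell_n$. From $\ell_r\sim\varepsilon(J)\,r^4/4!$ we get
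$$
\ell_1+\dots+\ell_n\sim\varepsilon(J)\,n^5/5!.
$$
Hence $\varepsilon\bigl((J,t)\bigr)=\varepsilon(J)$, and the limit superior is again a limit. Repeating this step gives the statement for any number of variables. $\blacksquare$
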